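# A short proof of stable spectral rigidity for Anosov maps of tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Gan, Gu and Shi proved that an irreducible non-invertible Anosov map of a torus has an integrable unstable bundle if and only if its periodic stable exponents are those of its linearization. They treat one-dimensional stable bundles, and perturbations of linear maps with real simple stable spectrum. We give one short proof of both theorems. One implication follows by averaging over preimages. The other follows by showing that a real cocycle over translations is constant. Closeness to the linear map is replaced by domination.

## 1. Introduction

A $C^1$ local diffeomorphism $f$ of $\mathbb T^d$ is an *Anosov map* if $Df$ uniformly contracts a continuous invariant subbundle and uniformly expands the quotient bundle. Fix a lift $F:\mathbb R^d\to\mathbb R^d$. Then
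$$F(y+m)=F(y)+Am\qquad(m\in\mathbb Z^d)$$
for an integer matrix $A$, the *linearization*, and $f$ is a covering of degree $|\det A|$. We call $A$ *irreducible* if its characteristic polynomial is irreducible over $\mathbb Q$.

The lift $F$ is an Anosov diffeomorphism [MP], with splitting $E^s\oplus E^u$. The bundle $E^s$ is always $\mathbb Z^d$-periodic. If $E^u$ is too, so that the splitting descends to the torus, then $f$ is said to *have an integrable unstable bundle*, or to be *special*.

### Known results

**Theorem (An–Gan–Gu–Shi [AGGS, Theorems 1.1 and 1.2]).** *Let $f$ be a non-invertible $C^{1+\alpha}$ Anosov map of $\mathbb T^d$ with irreducible linearization $A$.*

1. *If $\dim E^s=1$, then $f$ is special if and only if all periodic points have the same stable exponent. This exponent is then that of $A$.*
2. *If the stable eigenvalues of $A$ are real, simple and of distinct moduli, and $f$ is $C^1$-close to $A$, then $f$ is special if and only if every periodic point has the same stable exponents as $A$.*

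They also show that the forward implications hold for $C^1$ maps, that constancy of the periodic exponents suffices in 2, and that the conjugacy to $A$ is smooth along stable leaves.

Statement 1 was extended to pairs of nonlinear maps by Gu and Shi [GuS] and to nilmanifolds by Gu and Li [GL]. Gu and Xia [GX1, GX2] treat derived-from-Anosov maps of $\mathbb T^2$. Related results for diffeomorphisms are in [Go, GaS, GoS, KS]. I know of no earlier simplification of the proof in [AGGS].

### The result

We work under the following hypothesis.

**(D)** On $\mathbb R^d$ there is a splitting $E^s=E_1\oplus\dots\oplus E_k$, $k\ge1$, into continuous $DF$-invariant line fields, and there are $C>0$ and $0<\theta<1$ with
$$\|DF^n|_{E_i(y)}\|\le C\theta^n\|DF^n|_{E_{i+1}(y)}\|\qquad(y\in\mathbb R^d,\ n\ge0,\ i<k).$$

The $E_i$ are not assumed $\mathbb Z^d$-periodic. Hypothesis (D) is trivial in case 1. In case 2 it follows from the cone criterion, since $DF$ is uniformly close to $A$. The stable exponents of a periodic point $p$ with lift $y$ are
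$$\lambda_i(p)=\lim_{n\to\infty}\tfrac1n\log\|DF^n|_{E_i(y)}\|.$$

Our rigidity conclusion is the following.

**(R)** The stable eigenvalues of $A$ are real numbers $\nu_1,\dots,\nu_k$ with $|\nu_1|<\dots<|\nu_k|$, and $\frac1n\log\|DF^n|_{E_i(y)}\|\to\log|\nu_i|$ uniformly in $y$. In particular, $\lambda_i(p)=\log|\nu_i|$ for every periodic point $p$.

**Main Theorem.** *Let $f$ be a $C^1$ Anosov map of $\mathbb T^d$ that has irreducible linearization and satisfies (D).*

*(a) If $f$ is non-invertible and special, then (R) holds.*

*(b) If $f$ is $C^{1+\alpha}$ and each $\lambda_i(p)$ is independent of the periodic point $p$, then $f$ is special and (R) holds.*

This contains statements 1 and 2. Section 5 recovers the smoothness of the conjugacy and shows that the $E_i$ descend to the torus.

### What is new

The statement assumes neither closeness to $A$ nor anything about the stable spectrum of $A$. The main contribution, however, is the proof.

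* For (a), [AGGS] prove exponential density of preimages by Minkowski's theorem, construct adapted metrics by shadowing, and compare two nearly extremal periodic orbits. We replace all of this by the averaging identity (3), which needs no rate of equidistribution.
* For (b), [AGGS] use weak stable foliations and their quasi-isometry, regularity of holonomies, Journé's lemma, differentiability of Lipschitz functions, and three separate arguments producing unbounded drift. We use none of these. Everything follows from the identity (8).

Several ideas are inherited. The induction from weak to strong directions comes from [Go] and [AGGS]. The Livšic normalization and the comparison of stable lengths by backward iteration appear in [GaS, AGGS]. The asymptotic periodicity of the conjugacy is in [AH, AGGS], and [AGGS] also use dense preimages to straighten the strong stable foliations. Lemma 3(iv) is known [AH, MT]. We prove everything we use, apart from the classical facts listed next.

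## 2. Preliminaries

### Classical facts

The following facts are also used in [AGGS].

**Conjugacy on the cover** [AH, Chapter 8]. The matrix $A$ is hyperbolic, with splitting $\mathbb R^d=L^s\oplus L^u$. There is a unique homeomorphism $H$ of $\mathbb R^d$ with $HF=AH$ and $H-\mathrm{id}$ bounded. Both $H$ and $G:=H^{-1}$ are uniformly continuous.

Consequently the stable and unstable leaves of $F$ through $Gx$ are $G(x+L^s)$ and $G(x+L^u)$. Also $L^u\ne0$, because $|\det A|\ge1$.

**Strong stable manifolds** [HPS, Pe, CP]. Put $V_i=E_1\oplus\dots\oplus E_i$ and $V_0=0$. The angle between $E_i$ and $V_{i-1}$ is bounded below. The bundle $V_i$ is determined by the forward derivatives of $F$, so it is $\mathbb Z^d$-periodic. It is tangent to a continuous $F$-invariant foliation $W_i$ with $C^1$ leaves, and every curve tangent to $V_i$ lies in a leaf. Thus $W_i$ is $\mathbb Z^d$-periodic, $W_{i-1}$ subfoliates $W_i$, and $W_k$ is the stable foliation. If $f$ is $C^{1+\alpha}$, the $E_i$ are uniformly Hölder and the stable leaves are uniformly $C^{1+\alpha}$.

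**Livšic's theorem.** A Hölder function on $\mathbb T^d$ with zero sum over every periodic orbit of $f$ equals $\psi-\psi\circ f$ for a Hölder function $\psi$ on $\mathbb T^d$. The textbook proof [KH, Theorem 19.2.1] needs only a dense forward orbit and the closing lemma, which hold for toral Anosov maps [Pr, AH].

### Straight foliations

Call $W_i$ *straight* if there is a linear subspace $U_i$ with
$$W_i(Gx)=G(x+U_i)\qquad\text{for all }x.$$
In that case $U_i\subset L^s$ and $AU_i=U_i$. The foliation $W_k$ is straight, with $U_k=L^s$.

A leaf meets a foliation chart in countably many plaques. Hence a connected subset of a leaf that is contained in a chart lies in one plaque. Suppose $W_i$ is straight. Then $v\mapsto G(x+v)$ is a homeomorphism from $U_i$ onto the leaf with its manifold topology, so $\dim U_i=i$. Since finitely many charts cover the torus and $G$ is uniformly continuous, cutting $v$ into short steps bounds the leaf distance:
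$$d_{W_i}\big(Gx,G(x+v)\big)\le C(1+|v|)\qquad(x\in\mathbb R^d,\ v\in U_i).\tag{1}$$

### Two consequences of irreducibility

Irreducibility means that $A^T$ preserves no subspace of $\mathbb Q^d$ other than $0$ and $\mathbb Q^d$.

Let $K_n=A^{-n}\mathbb Z^d/\mathbb Z^d$. For $\varphi\in C(\mathbb T^d)$, put
$$P_n\varphi(x)=\frac1{|K_n|}\sum_{t\in K_n}\varphi(x+t).$$

**Lemma 1.** *If $|\det A|>1$, then $P_n\varphi\to\int\varphi$ uniformly. In particular, $\bigcup_nK_n$ is dense.*

*Proof.* The group $\Lambda=\bigcap_n(A^T)^n\mathbb Z^d$ satisfies $A^T\Lambda=\Lambda$. If it were nonzero, it would have full rank by irreducibility, forcing $|\det A|=1$. So $\Lambda=0$. The operator $P_n$ kills the character $e^{2\pi i\xi\cdot x}$ unless $\xi\in(A^T)^n\mathbb Z^d$. Hence it kills each nonconstant character for all large $n$. Now approximate $\varphi$ by trigonometric polynomials. ∎

Call a scalar or vector function $u$ on $\mathbb R^d$ *limit periodic* if it is bounded and uniformly continuous, and for every $\varepsilon>0$ there is an integer $N\ge1$ with
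$$|u(x+m)-u(x)|\le\varepsilon\qquad(x\in\mathbb R^d,\ m\in N\mathbb Z^d).$$
This class is closed under sums, products, translations, uniform limits and precomposition with $A$.

**Lemma 2.** *If a limit periodic function $u$ is invariant under translation by a nonzero $A$-invariant subspace $U$, then $u$ is constant.*

*Proof.* The rational vectors orthogonal to $U$ form a proper $A^T$-invariant subspace of $\mathbb Q^d$, which must be zero. By Kronecker's theorem, $U+N\mathbb Z^d$ is dense for every $N$. Given $\varepsilon$, choose $N$ as in the definition. Then $|u-u(0)|\le\varepsilon$ on this dense set, hence everywhere. ∎

### When the conjugacy descends

For $m\in\mathbb Z^d$, put $c_m(y)=H(y+m)-H(y)-m$. These functions are bounded uniformly in $m$.

**Lemma 3.**

*(i) Each $c_m$ takes values in $L^s$.*

*(ii) $G-\mathrm{id}$ is limit periodic, and so is $u\circ G$ whenever $u$ is.*

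*(iii) Let $\ell$ be a linear map on $\mathbb R^d$ and $U\neq0$ an $A$-invariant subspace. If $\ell\circ c_m$ is constant on each set $G(x+U)$, then $\ell\circ c_m=0$.*

*(iv) The map $f$ is special if and only if all $c_m$ vanish.*

*Proof.* From $HF=AH$ we get
$$A^nc_m(y)=c_{A^nm}(F^ny).$$
The right side is bounded for $n\ge0$, which gives (i).

The same identity now shows that $|c_m|\le C\|A^n|_{L^s}\|$ for all $m\in A^n\mathbb Z^d$. This lattice contains $(\det A)^n\mathbb Z^d$. Thus $H-\mathrm{id}$ is limit periodic, and so is each $c_m$. Since
$$Gx+m=G\big(x+m+c_m(Gx)\big),$$
uniform continuity gives (ii).

In (iii), Lemma 2 applied to $\ell\circ c_m\circ G$ shows that $\ell\circ c_m$ is a constant $\kappa$. Then $\ell(c_{nm}(y))=\sum_{j<n}\ell(c_m(y+jm))=n\kappa$ is bounded in $n$, so $\kappa=0$.

For (iv), if all $c_m$ vanish, the unstable foliation $\{G(x+L^u)\}$ is $\mathbb Z^d$-periodic, and so is $E^u$. Conversely, suppose $E^u$ is $\mathbb Z^d$-periodic. Curves tangent to $E^u$ shrink under $F^{-n}$, so integer translations send unstable leaves to unstable leaves. For $a,b$ in one unstable leaf, it follows that $c_m(b)-c_m(a)\in L^u\cap L^s=0$. Apply (iii) with $\ell=\mathrm{id}$ and $U=L^u$. ∎

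## 3. Proof of (a)

By Lemma 3(iv), $H$ and $G$ commute with integer translations. Fix $1\le i\le k$.

**Step 1: $W_i$ is straight.** This step is not needed when $k=1$.

Put $T_t(y)=G(Hy+t)$. If $A^nt=m\in\mathbb Z^d$, then
$$T_t(y)=F^{-n}(F^ny+m),$$
so $T_t$ sends leaves of $W_i$ into leaves. Such $t$ are dense by Lemma 1. Sending leaves into leaves is preserved under uniform limits, because in a chart it says that the transverse coordinate is constant on the image of each small plaque. So every $T_t$ has this property. Since $T_t^{-1}=T_{-t}$, every $T_t$ permutes the leaves.

The partition $H(W_i)$ is therefore translation invariant, so it consists of the cosets of a path-connected subgroup $U_i\subset\mathbb R^d$.

It is classical that such a subgroup equals its linear span $L$. Indeed, choose a basis $v_1,\dots,v_r\in U_i$ of $L$, and paths $\gamma_j:\mathbb R\to U_i$ with $\gamma_j(s+1)=\gamma_j(s)+v_j$. The continuous map $\sum s_jv_j\mapsto\sum\gamma_j(s_j)$ of $L$ is at bounded distance from the identity, so it is onto by Brouwer's theorem. Its image lies in $U_i$.

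**Step 2: the Jacobian along $W_i$ has a uniform growth rate.** Define continuous functions on $\mathbb T^d$ by
$$\varphi(x)=\log\big|\det DF|_{V_i(Gx)}\big|,\qquad\varphi_n=\sum_{j=0}^{n-1}\varphi\circ A^j.$$
For a Borel set $Q\subset U_i$, let $\sigma_x(Q)$ be the leaf volume of $G(x+Q)$. It depends only on $x$ modulo $\mathbb Z^d$.

Let $B$ be the unit ball of $U_i$. By (1), $G(x+B)$ lies in a leaf ball of fixed radius. By uniform continuity of $H$, it contains a leaf ball of fixed radius. Hence $C^{-1}\le\sigma_x(B)\le C$.

Since $A^jB$ shrinks to $0$, we have $\varphi_n(x+v)=\varphi_n(x)+o(n)$ for $v\in B$. Here and below, $o(n)$ is uniform in all other variables. The map $F^n$ sends $G(x+B)$ onto $G(A^nx+A^nB)$, so the change of variables formula gives
$$\sigma_{A^nx}(A^nB)=\int_Be^{\varphi_n(x+v)}\,d\sigma_x(v)=e^{\varphi_n(x)+o(n)}.\tag{2}$$

The left side is unchanged when $x$ is replaced by $x+t$ with $t\in K_n$. Hence $\varphi_n=P_n\varphi_n+o(n)$. But $A^j:K_n\to K_{n-j}$ is a surjective homomorphism, so
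$$P_n\varphi_n=\sum_{j=0}^{n-1}(P_{n-j}\varphi)\circ A^j=n\int\varphi+o(n)\tag{3}$$
by Lemma 1. Thus $\varphi_n/n\to\int\varphi$ uniformly.

**Step 3: the rate is that of $A$.** The measures $\sigma_x$ depend weakly continuously on $x$. Put $\bar\sigma=\int_{\mathbb T^d}\sigma_x\,dx$. Since $\sigma_x(Q+v)=\sigma_{x+v}(Q)$, the measure $\bar\sigma$ is translation invariant. It is therefore a finite positive multiple of Lebesgue measure on $U_i$. As $A$ preserves Haar measure on $\mathbb T^d$, integrating (2) gives
$$\big|\det A|_{U_i}\big|^n\,\bar\sigma(B)=\bar\sigma(A^nB)=e^{n\int\varphi+o(n)}.$$
Consequently $\frac1n\log|\det DF^n|_{V_i}|\to\log|\det A|_{U_i}|$ uniformly.

The spaces $0=U_0\subset U_1\subset\dots\subset U_k=L^s$ form a complete $A$-invariant flag. Let $\nu_i$ be the eigenvalue of $A$ on $U_i/U_{i-1}$. By the angle bound, $\|DF^n|_{E_i}\|$ is within a bounded factor of the ratio of the Jacobians of $F^n$ on $V_i$ and $V_{i-1}$. So $\frac1n\log\|DF^n|_{E_i}\|\to\log|\nu_i|$ uniformly, and (D) gives $|\nu_1|<\dots<|\nu_k|$. This is (R). ∎

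## 4. Proof of (b)

We prove the following statement by downward induction on $i$:

> $(\ast_i)$ The foliation $W_i$ is straight, and every $c_m$ takes values in $U_i$.

Statement $(\ast_k)$ holds by Lemma 3(i). Statement $(\ast_0)$, where $W_0$ is the foliation by points, says that $f$ is special by Lemma 3(iv). Assume $(\ast_i)$ with $i\ge1$, and write $U=U_i$.

**Step 1: an invariant one-form.** Choose a continuous unit vector field $Y$ on $\mathbb R^d$ spanning $V_i\cap V_{i-1}^\perp$. Let $e^{\phi(y)}$ be the norm of the map induced by $D_yF$ on $V_i/V_{i-1}$. Then $\phi$ is a Hölder function on $\mathbb T^d$, and its average over every periodic orbit is the common exponent $\lambda_i$. By Livšic's theorem,
$$\phi=\lambda_i+\psi-\psi\circ f.$$

Put $\omega_y=e^{\psi(y)}\langle Y(y),\cdot\rangle$. This one-form on $\mathbb R^d$ vanishes on $V_{i-1}$ and satisfies
$$F^*\omega=\nu\,\omega\ \text{ on }V_i,\qquad\nu=\pm e^{\lambda_i},\quad 0<|\nu|<1.$$
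The sign is constant because $\mathbb R^d$ is connected. Likewise $\omega_{y+m}=\epsilon(m)\omega_y$ for $m\in\mathbb Z^d$, with $\epsilon(m)=\pm1$. In particular, $\omega$ is $2\mathbb Z^d$-periodic.

Let $X$ be the vector field in $E_i$ with $\omega(X)=1$. Its length is bounded away from $0$ and $\infty$, and $DF\cdot X=\nu\,X\circ F$. Together with (D), this gives
$$C^{-1}|\nu|^n\le\|DF^n|_{E_i}\|\le\|DF^n|_{V_i}\|\le C|\nu|^n\qquad(n\ge0).\tag{4}$$

**Step 2: its integrals form a limit periodic cocycle.** Let $\gamma$ be a path of length $l$ from $a$ to $b$ in a leaf of $W_i$. Then $\int_\gamma\omega=\nu^{-n}\int_{F^n\gamma}\omega$, and $F^n\gamma$ has length at most $C|\nu|^nl$. Along $F^n\gamma$, compare $\omega$ with the constant form $\omega_{F^na}$. If $\rho$ is a modulus of continuity of $\omega$, we obtain
$$\Big|\int_\gamma\omega-\nu^{-n}\omega_{F^na}(F^nb-F^na)\Big|\le Cl\,\rho\big(C|\nu|^nl\big)\longrightarrow0.\tag{5}$$
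So the integral depends only on $a$ and $b$. Integrating within leaves, define
$$\tau(x,v)=\int_{Gx}^{G(x+v)}\omega\qquad(x\in\mathbb R^d,\ v\in U).$$
Then
$$\tau(x,v+w)=\tau(x,v)+\tau(x+v,w),\qquad\tau(Ax,Av)=\nu\,\tau(x,v).\tag{6}$$

By (1) and (5),
$$\tau(x,v)=\lim_{n\to\infty}\nu^{-n}\,\omega_{G(A^nx)}\big(G(A^nx+A^nv)-G(A^nx)\big)$$
uniformly on each set $\mathbb R^d\times\{|v|\le R\}$. Hence $\tau$ is uniformly continuous on these sets. By Lemma 3(ii), each term of the sequence is limit periodic in $x$. So every $\tau(\cdot,v)$ is limit periodic.

**Step 3: the cocycle does not depend on $x$.** Consider the $A$-invariant subspace
$$S=\Big\{v\in U:\ \sup_{n\ge0}|\nu|^n|A^{-n}v|<\infty\Big\}.$$
Let $\gamma$ be an integral curve of $X$ with $\gamma(0)=Gx$. It exists by Peano's theorem and lies in $W_i(Gx)$. The image of $\gamma|_{[0,t]}$ under $F^{-n}$ has length at most $C|t||\nu|^{-n}$. Since $A^{-n}H=HF^{-n}$ and $H-\mathrm{id}$ is bounded,
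$$H\gamma(t)-x\in S,\qquad\tau\big(x,H\gamma(t)-x\big)=t.\tag{7}$$
In particular, $S\ne0$ and $\tau\not\equiv0$.

Let $v\in S$. Put $q_n=\lceil|\nu|^{-n}\rceil$ and $v_n=A^{-n}v/q_n$, so that the $v_n$ are bounded. By (6),
$$\tau(x,v)=\nu^n\sum_{j=0}^{q_n-1}\tau(A^{-n}x+jv_n,\,v_n).$$
Replacing $x$ by $x+z$, with $z\in L^u$, moves each base point on the right by $A^{-n}z\to0$. Since $|\nu|^nq_n\le2$, uniform continuity gives $\tau(x+z,v)=\tau(x,v)$. By Lemma 2, $\tau(\cdot,v)$ is constant.

Now let $w\in U$ be arbitrary. For $v\in S$, expanding $\tau(x,v+w)$ in both orders gives
$$\tau(x+v,w)-\tau(x,w)=\tau(x+w,v)-\tau(x,v)=0.$$
By Lemma 2 again, $\tau(\cdot,w)$ is constant.

Thus $\tau(x,w)=\ell(w)$. By (6) and continuity, $\ell$ is a nonzero linear functional on $U$ with $\ell\circ A=\nu\ell$. We have proved
$$\int_a^b\omega=\ell(Hb-Ha)\qquad\text{whenever }b\in W_i(a).\tag{8}$$

**Step 4: proof of $(\ast_{i-1})$.** Put $U_{i-1}=\ker\ell\subset U$, which has dimension $i-1$. Since $\omega$ vanishes on $V_{i-1}$, (8) shows that $H$ maps each leaf of $W_{i-1}$ into a translate of $U_{i-1}$. By invariance of domain, the image is open in that translate. These images partition $\mathbb R^d$, so by connectedness each is a whole translate. Hence $W_{i-1}$ is straight.

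For $b\in W_i(a)$, apply (8) to the pairs $a,b$ and $a+m,b+m$:
$$\ell\big(c_m(b)-c_m(a)\big)=(\epsilon(m)-1)\,\ell(Hb-Ha).$$
As $b$ ranges over the leaf, the left side is bounded while $\ell(Hb-Ha)$ is not. So $\epsilon(m)=1$, and $\ell\circ c_m$ is constant on the leaves of $W_i$. Extend $\ell$ linearly to $\mathbb R^d$. Lemma 3(iii) gives $\ell\circ c_m=0$, so $c_m$ takes values in $U_{i-1}$.

This completes the induction, and $f$ is special. At stage $i$ we found that $A$ acts on $U_i/U_{i-1}$ by $\nu_i:=\nu$. Therefore (4) and (D) give (R). ∎

## 5. Complements

We now recover the remaining assertions of [AGGS, Theorems 3.1 and 5.1, Corollaries 1.3 and 1.6]. Let $L_i$ be the eigenline of $A$ for $\nu_i$.

**The splitting descends.** *In both (a) and (b), every $E_i$ is $\mathbb Z^d$-periodic.*

Let $\gamma$ be a unit-speed curve tangent to $E_i$ with $\gamma(0)=y$. As in (7), property (R) shows that $v=H\gamma(t)-Hy\in U_i$ satisfies $|A^{-n}v|\le|\nu_i|^{-n}e^{o(n)}$. Hence $v\in L_i$. So near $y$ the curve $\gamma$ parametrizes $G(Hy+L_i)$, whose tangent line at $y$ is therefore $E_i(y)$. This family of curves is $\mathbb Z^d$-periodic, because all $c_m$ vanish. ∎

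**The conjugacy is smooth along stable leaves.** *In (b), $H$ is $C^{1+\beta}$ along stable leaves for some $0<\beta\le\alpha$. If $k=1$, one can take $\beta=\alpha$.*

At stage $i$ of Section 4 we have $S=L_i$, by (R). Write $X_i$ for the field $X$, and choose $e_i\in L_i$ with $\ell(e_i)=1$. Then (7) says that $\gamma(t)=G(x+te_i)$. Hence
$$\partial_{e_i}G=X_i\circ G\qquad(1\le i\le k).$$
These partial derivatives are continuous, bounded and uniformly independent. So $G$ is a uniformly Lipschitz $C^1$ diffeomorphism from $x+L^s$ onto the stable leaf. Since the $X_i$ are Hölder, it is $C^{1+\beta}$, and so is its inverse.

If $k=1$, then $Y$ and $\phi$ are $\alpha$-Hölder along stable leaves. So is $\psi$, because on a stable leaf
$$\psi(a)-\psi(b)=\sum_{n\ge0}\big(\phi(F^na)-\phi(F^nb)\big).$$
Thus $X=e^{-\psi}Y$ is $\alpha$-Hölder along stable leaves, and we can take $\beta=\alpha$. ∎

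**Arbitrary conjugacies.** *Let $f$ be as in the Main Theorem, non-invertible and $C^{1+\alpha}$. Then every topological conjugacy from $f$ to $A$ has the regularity just described.*

After adding a constant, a lift $H'$ of the conjugacy satisfies $H'F=AH'$. Also $H'(y+m)=H'(y)+Mm$ for some $M\in GL_d(\mathbb Z)$ commuting with $A$. By uniqueness, $M^{-1}H'=H$. So all $c_m$ vanish and $f$ is special. By (a), the hypothesis of (b) holds, and the previous statement applies to $H$, hence to $H'=MH$. ∎
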